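\documentclass{amsart}
\usepackage{amssymb,amscd}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}

\begin{document}

\title{Hypercomplex extensions as spaces of intersecting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a hypercomplex extension of a $k$-hypercomplex manifold $M$ can be cut out of $M^k$ by explicit incidence equations. This gives an elementary proof of Bielawski's extension theorem and removes its two global hypotheses.
\end{abstract}

\maketitle
\thispagestyle{empty}

A $k$-hypercomplex manifold is, locally, the space of real sections with normal bundle $\cO(k)\otimes\cx^n$ of a complex manifold $Z\to\cx P^1$. The case $k=1$ is hypercomplex geometry, and Bielawski \cite{Bi} showed that the general case is a reduction of this one. A $k$-hypercomplex manifold $M$ lies under a hypercomplex manifold $\tilde M$, in such a way that monopoles on $M$ lift to self-dual connections on $\tilde M$. This is Theorem 8.1 of \cite{Bi}, together with its consequences 8.2 and 8.3. It draws on most of the preceding sections of that paper, and we regard it as the main result there. Our aim is to give it a simpler proof.

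The known proofs first build a twistor space for $\tilde M$. In \cite{Bi} this is the leaf space of the distribution of highest weight vectors, which is shown to be involutive and whose leaf space is assumed to be a manifold. Normal bundles and sheaves of relative forms are then computed by means of Quillen's resolution. Pantilie \cite[\S4]{Pa} proves a version for germs of quaternionic manifolds, using jets of curves in $Z$ and repeated blow-ups. In both cases $\tilde M$ is then produced by Kodaira's deformation theory and the inverse twistor construction.

Here we write $\tilde M$ down directly. Fix generic small rotations $A_0=1,A_1,\dots,A_{k-1}$ of $\cx P^1$. A point of $\tilde M$ is a $k$-tuple $(s_0,\dots,s_{k-1})$ of nearby real sections of $Z$ such that
$$ s_a(A_aq)=s_b(A_bq)\quad\text{whenever}\quad A_aq=A_bq .$$
The projection to $M$ is given by $s_0$, and $M$ sits in $\tilde M$ as the diagonal. For generic $q$, the points $s_a(A_aq)$ are holomorphic coordinates for the $q$-th complex structure, so that integrability is automatic. What remains is one lemma about polynomials and the implicit function theorem. No new twistor space, leaf space or deformation space is needed, and this is why the global hypotheses of \cite{Bi} disappear.

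One ingredient is borrowed. If $N$ is the normal bundle of a curve lying over $\cx P^1$, then the vanishing of the cohomology of $N(-2)$ gives $H^0(N)\simeq H^0(N(-1))\otimes\cx^2$. This was used by Nash \cite{Na} for spectral curves of monopoles and was developed in \cite{Bi2}; see also \cite{BS} for curves in $\cx P^1\times\cx P^1$. We use an elementary form of it for the nodal curve made of the $s_a$. We have not found the incidence construction itself in the literature.

Section \ref{ghc} recalls the definitions, and section \ref{rot} contains the lemma on polynomials. The theorem is proved in section \ref{ext} and applied to monopoles in section \ref{mono}. We end with an example.

\medskip

{\bf Remark on notation:} $S^d$ is the space of homogeneous polynomials of degree $d$ on $\cx^2$ (zero if $d<0$). A nonzero vector and its class in $\cx P^1$ are denoted by the same letter. We write $[u,v]$ for the determinant of $u,v\in\cx^2$, and $\ell_q=[\,\cdot\,,q]\in S^1$. The map $\sigma(x,y)=(-\bar y,\bar x)$ covers the antipodal map and commutes with $SU(2)$. We put $f^\ast=\overline{f\circ\sigma}$ for $f\in S^d$, so that $\ell_q^\ast=-\ell_{\sigma q}$.

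\section{Generalised hypercomplex manifolds}\label{ghc}

Let $M$ be a $k$-hypercomplex manifold of dimension $n(k+1)$, $k\geq1$. A complexified tangent vector at $m$ is a section of the normal bundle $E_m\otimes\cO(k)$, that is, a polynomial of degree $k$ with values in an $n$-dimensional space $E_m$. Thus
$$T^\cx M=E\otimes S^k,$$
with $SU(2)$ acting on the second factor. Complex conjugation is the tensor product of an antilinear automorphism of $E$ with the map $\ast$. The same recipe gives an antilinear map on every $E\otimes S^d$, again denoted by $\ast$. We put
$$\cK_q=\{f\in E\otimes S^k;\ f(q)=0\}=E\otimes\ell_qS^{k-1}.$$
For $k=1$ such a splitting of the tangent bundle is an almost hypercomplex structure, and the $\cK_q$ are the $(0,1)$-bundles of its almost complex structures. It is hypercomplex when all the $\cK_q$ are involutive.

Intersect the sections with the fibre of $Z$ over $q$, and choose coordinates on that fibre. Near any point of $M$ this gives a $\cx^n$-valued function $z_q$ with
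\begin{equation} dz_q(f)=\epsilon_q f(q),\qquad f\in E_m\otimes S^k,\label{dz}\end{equation}
where $\epsilon_q=\epsilon_q(m):E_m\to\cx^n$ is invertible. We may take $z_{\sigma q}=\bar z_q$. The existence of these functions is all that we shall use about $Z$.

The level sets of $z_q$ are plaques of the foliation tangent to $\cK_q\cap\cK_{\sigma q}\cap TM$. For any metric, the pairs of points joined by a short leafwise geodesic form a submanifold $R_q=R_{\sigma q}$ of $M\times M$, namely the image of a neighbourhood of the zero section under the leafwise exponential map. Near each point of the diagonal, $R_q$ is given by the equation $z_q(m)=z_q(m')$.

As in \cite[\S2.4]{Bi}, $M^\cx$ denotes a complexification of $M$ to which the structure extends holomorphically. If $M$ is the space of real sections of $Z$, one takes all sections with the given normal bundle. On $M^\cx$ the functions $z_q$ are holomorphic. Their level sets are plaques of the foliation $\cK_q$, whose leaves are the {\em $\alpha$-surfaces}, and $R_q$ is defined using this foliation. The $\cK_q$ together form a subbundle $\cK$ of the tangent bundle of $Y=M^\cx\times\cx P^1$, tangent to the fibres of the (local) projection $\eta:Y\to Z$. The sheaf of relative $1$-forms is therefore $\Omega^1_\eta=\cK^\ast$, and the natural map $\Omega^1_Y\to\Omega^1_\eta$ is restriction to $\cK$. We write $\tau$ for the projection $Y\to M^\cx$.

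\section{On rotations of $\cx P^1$}\label{rot}

We choose unit quaternions $A_0=1,A_1,\dots,A_{k-1}\in SU(2)$ with two properties:
\begin{itemize}
\item[(A)] any two or three of them are linearly independent over $\R$;
\item[(B)] the tensors $P=\prod_{a\geq0}[u,A_av]\in S^k\otimes S^k$ and $P'=\prod_{a\geq1}[u,A_av]\in S^{k-1}\otimes S^{k-1}$ are nondegenerate.
\end{itemize}
The coefficient matrix of $[u,v]^d$ is antidiagonal, with entries $\pm\binom di$. Hence (B) holds as soon as the $A_a$ are close to $1$. To obtain (A) as well, choose each in turn outside finitely many great circles.

For $a<b$, the matrix $A_bA_a^{-1}\neq\pm1$ has two distinct eigenvalues, with eigenvectors $r$ and $\sigma r$. We call the triples $(a,b,r)$ and $(a,b,\sigma r)$ {\em nodes}; there are $k(k-1)$ of them. If $\mu$ is the eigenvalue at a node $(a,b,r)$, then
\begin{equation} A_a^{-1}r=\mu A_b^{-1}r,\qquad\text{and hence}\qquad \ell_{A_aq}(r)=\mu\,\ell_{A_bq}(r)\quad\text{for all $q$}.\label{mu}\end{equation}
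For $t=0,1,2$ let
$$W_t=\bigl\{(f_0,\dots,f_{k-1})\in (S^{k-t})^k;\ f_b(r)=\mu^tf_a(r)\text{ at every node}\bigr\}.$$

\begin{lemma}\label{lin} $W_2=0$, and the map $f\mapsto f_0$ is injective on $W_1$.\end{lemma}

\begin{proof}
The curve $C=\{P=0\}\subset\cx P^1\times\cx P^1$ is the union of the graphs $C_a=\{[u,A_av]=0\}$. The graphs $C_a$ and $C_b$ meet at the two points $(r,A_a^{-1}r)$, and transversally, since $\mu^2\neq1$. No three graphs have a common point: if $A_av,A_bv,A_cv$ lay in one complex line, a nontrivial real combination of $A_a,A_b,A_c$ would annihilate $v$, contrary to (A).

A section $F$ of $\cO(k,-t)$ on $C$ is thus the same as a collection of polynomials $f_a(u)=F(u,A_a^{-1}u)$ which match at the double points. By \eqref{mu}, the matching condition is $f_b(r)=\mu^tf_a(r)$. Hence $W_t=H^0(C,\cO(k,-t))$.

Since $\cO(k,-2)$ has no sections on $\cx P^1\times\cx P^1$, the sequence
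$$0\to\cO(0,-k-2)\stackrel{P}{\longrightarrow}\cO(k,-2)\to\cO_C(k,-2)\to0$$
identifies $W_2$ with the kernel of
$$(S^k)^\ast=H^1(\cO(0,-k-2))\longrightarrow H^1(\cO(k,-2))=S^k.$$
This map is contraction with $P$, so $W_2=0$ by (B).

An element of $W_1$ with $f_0=0$ is $[u,v]$ times a section of $\cO(k-1,-2)$ on the curve $\{P'=0\}$. Such a section vanishes, by the same argument applied to $P'$.
\end{proof}

\section{Hypercomplex extensions}\label{ext}

Objects belonging to $\tilde M$ carry a tilde, and $p$ also denotes the induced map $\tilde Y\to Y$.

\begin{theorem}\label{main}
For every $k$-hypercomplex manifold $M$ of dimension $n(k+1)$ there is a hypercomplex manifold $\tilde M$ of dimension $2nk$ with the following properties.
\begin{itemize}
\item[(i)] There is a submersion $p:\tilde M\to M$ with a section $\iota$. A tubular neighbourhood of $\iota(M)$ is identified with a neighbourhood of the zero section in the real bundle $(E\otimes S^{k-2})^\R$.
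\item[(ii)] On $\tilde Y=\tilde M^\cx\times\cx P^1$, pullback of forms induces a canonical isomorphism $p^\ast\Omega^1_\eta\simeq\Omega^1_{\tilde\eta}$, which fits into the commutative diagram
\begin{equation}\begin{CD}\Omega^1_{\tilde Y} @>>> \Omega^1_{\tilde\eta}\\ @AAA @AA{\simeq}A\\ p^\ast\Omega^1_Y @>>> p^\ast\Omega^1_\eta.\end{CD}\label{diagram}\end{equation}
\end{itemize}
\end{theorem}

This is \cite[Theorem 8.1]{Bi}, where $S^{k-2}$ is called $H'$. There it is assumed in addition that $M$ is regular and that the highest weight distribution on $Y$ has a manifold as its leaf space.

\begin{corollary}\label{cor} There is a canonical isomorphism $\Omega^1\tilde M^\cx\simeq p^\ast\tau_\ast\Omega^1_\eta$.\end{corollary}

\begin{proof}[Proof of the theorem and the corollary]
Consider the set
$$X=\bigl\{(m_0,\dots,m_{k-1})\in M^k;\ (m_a,m_b)\in R_r\text{ for every node }(a,b,r)\bigr\}.$$
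Let $\iota:M\to X$ be the diagonal and $p:X\to M$ the projection to $m_0$. The manifold $\tilde M$ will be a neighbourhood of $\iota(M)$ in $X$.

\smallskip

{\em The tangent space.} Near a point of the diagonal, $X$ is given by
\begin{equation} z_r(m_a)=z_r(m_b)\quad\text{at every node}.\label{eqs}\end{equation}
These are $nk(k-1)$ real equations, since those at $r$ and at $\sigma r$ are conjugate. For $x=(m_0,\dots,m_{k-1})\in X$ in this neighbourhood, let $W_t(x)$ be the subspace of $\bigoplus_aE_{m_a}\otimes S^{k-t}$ defined by
$$\epsilon_r(m_b)f_b(r)=\mu^t\epsilon_r(m_a)f_a(r)\quad\text{at every node}.$$
By \eqref{dz}, $W_0(x)$ is the space of complex solutions of the linearisation of \eqref{eqs}.

At $x=\iota(m)$ we have $W_t(x)=E_m\otimes W_t$. Both assertions of Lemma \ref{lin} say that a linear map is injective, which is an open condition. So, for $x$ near the diagonal, $W_2(x)=0$ and
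\begin{equation} W_1(x)\longrightarrow E_{m_0}\otimes S^{k-1},\qquad g\mapsto g_0,\label{g0}\end{equation}
is injective. As $W_1(x)$ is defined by $nk(k-1)$ equations in $nk^2$ unknowns, \eqref{g0} is an isomorphism and $\dim W_1(x)=nk$.

For $q\in\cx^2$ and a tuple $g=(g_a)$, put
$$q\cdot g=(\ell_{A_0q}\,g_0,\dots,\ell_{A_{k-1}q}\,g_{k-1}).$$
By \eqref{mu}, the equation of $W_t(x)$ for $q\cdot g$ at a node is $\ell_{A_bq}(r)$ times the equation of $W_{t+1}(x)$ for $g$. Hence $q\cdot W_{t+1}(x)\subset W_t(x)$. Call $q$ {\em generic} if none of the numbers $\ell_{A_bq}(r)$ vanishes; this excludes finitely many points of $\cx P^1$. For generic $q$ we can divide by these numbers, and so
\begin{equation} q\cdot W_{t+1}(x)=\{f\in W_t(x);\ f_a(A_aq)=0\text{ for all }a\},\qquad t=0,1.\label{div}\end{equation}

Take two distinct generic points $q,q'$, and suppose that $q\cdot g=q'\cdot g'$ with $g,g'\in W_1(x)$. Then $g_a(A_aq')=0$ for all $a$, so $g\in q'\cdot W_2(x)=0$. Thus $q\cdot W_1(x)$ and $q'\cdot W_1(x)$ are $nk$-dimensional subspaces of $W_0(x)$ with zero intersection. By \eqref{div} their codimension is at most $nk$, and therefore
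\begin{equation} W_0(x)=q\cdot W_1(x)\oplus q'\cdot W_1(x).\label{sum}\end{equation}
In particular $\dim W_0(x)=2nk=nk(k+1)-nk(k-1)$, which means that the equations \eqref{eqs} are independent. By the implicit function theorem, a neighbourhood $\tilde M$ of $\iota(M)$ in $X$ is a submanifold of $M^k$ with $T^\cx_x\tilde M=W_0(x)$.

Since $q\cdot g$ is linear in $q$, \eqref{g0} and \eqref{sum} give an isomorphism
\begin{equation} p^\ast E\otimes S^{k-1}\otimes S^1\simeq T^\cx\tilde M,\qquad g_0\otimes\ell_q\mapsto q\cdot g .\label{split}\end{equation}
It does not depend on the choice of the $z_r$, because $W_1(x)$ consists precisely of those $g$ for which $q\cdot g$ is tangent to $\tilde M$ for all $q$. As $A_0=1$, we see that
\begin{equation} \text{$dp$ is the multiplication map }E\otimes S^{k-1}\otimes S^1\to E\otimes S^k.\label{dp}\end{equation}

\smallskip

{\em The hypercomplex structure.} The $A_a$ commute with $\sigma$, so $(q\cdot g)^\ast=-(\sigma q)\cdot g^\ast$. Hence $W_1(x)$ is $\ast$-invariant, and under \eqref{split} complex conjugation becomes $g_0\otimes\ell_q\mapsto g_0^\ast\otimes\ell_q^\ast$. Therefore \eqref{split} is an almost hypercomplex structure on $\tilde M$, with
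$$\tilde\cK_q=p^\ast E\otimes S^{k-1}\otimes\ell_q=q\cdot W_1(x).$$
For generic $q$, \eqref{div} and \eqref{dz} show that $\tilde\cK_q$ is the common kernel of the differentials of the functions
$$z_{A_0q}(m_0),\ \dots,\ z_{A_{k-1}q}(m_{k-1})$$
on $\tilde M$. So $\tilde\cK_q$ is involutive for generic $q$, and for all $q$ by continuity. Thus $\tilde M$ is hypercomplex.

\smallskip

{\em Property (i).} By \eqref{dp}, $p$ is a submersion. The kernel of multiplication $S^{k-1}\otimes S^1\to S^k$ is $S^{k-2}$, embedded by $f\mapsto fx\otimes y-fy\otimes x$, where $x,y$ are now the coordinates on $\cx^2$. This embedding commutes with $\ast$. Since $p\circ\iota$ is the identity, the normal bundle of $\iota(M)$ is $\iota^\ast\ker dp=(E\otimes S^{k-2})^\R$, and (i) follows from the tubular neighbourhood theorem.

\smallskip

{\em Property (ii).} Repeat the construction with $M^\cx$ in place of $M$. Now \eqref{eqs} consists of $nk(k-1)$ holomorphic equations, and the argument is unchanged, except that there is no conjugation to check. We obtain a complex submanifold $\tilde M^\cx$ of $(M^\cx)^k$ on which \eqref{split} and \eqref{dp} hold holomorphically. Near the diagonal it is preserved by the real structure and its real points satisfy the equations of $\tilde M$, so it is a complexification of $\tilde M$.

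By \eqref{dp}, for every $q$ the map $dp$ sends
$$\tilde\cK_q=E\otimes S^{k-1}\otimes\ell_q\quad\text{isomorphically onto}\quad\cK_q=E\otimes\ell_qS^{k-1}.$$
The transpose of this isomorphism $\tilde\cK\to p^\ast\cK$ is the required map $p^\ast\Omega^1_\eta\to\Omega^1_{\tilde\eta}$. The diagram \eqref{diagram} commutes because its horizontal arrows are the restrictions to $\tilde\cK$ and to $\cK$.

Finally, the lines spanned by the $\ell_q$ form the tautological bundle $\cO(-1)\subset S^1$, and restriction identifies the dual of $S^1$ with $H^0(\cO(1))$. By \eqref{split}, restriction to $\tilde\cK$ therefore identifies $\Omega^1\tilde M^\cx$ with $\tilde\tau_\ast\tilde\cK^\ast\simeq p^\ast\tau_\ast\cK^\ast$. This is the corollary.
\end{proof}

\begin{remark} The rotations can be fixed once for each $k$, and the germ of $\tilde M$ along $M$ then involves no further choice. We do not claim that it is independent of the rotations, or that it is isomorphic to the extension built in \cite{Bi}.\end{remark}

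\section{Monopoles}\label{mono}

Let $F$ be a holomorphic vector bundle on $M^\cx$. In \cite[\S5]{Bi}, a connection $\nabla$ and a Higgs field $\Phi$ on $F$ are the two components of an operator
$$D:F\to\tau_\ast\Omega^1_\eta\otimes F,\qquad D(fs)=df|_{\cK}\otimes s+fDs .$$
Evaluated at $q$, this operator gives a connection on each leaf of $\cK_q$. The pair $(\nabla,\Phi)$ is a {\em monopole} if all these connections are flat. For $k=1$, $D$ is an ordinary connection, and the condition is self-duality.

Corollary \ref{cor} turns the pullback of $D$ into an operator $\tilde\nabla:p^\ast F\to\Omega^1\tilde M^\cx\otimes p^\ast F$. This is a connection, since by \eqref{diagram} the pullback of $df|_\cK$ corresponds to $d(f\circ p)$. We recover \cite[Theorem 8.3]{Bi}:

\begin{theorem} The connection $\tilde\nabla$ is self-dual exactly when $(\nabla,\Phi)$ is a monopole.\end{theorem}

\begin{proof} The map $p$ is surjective, and it sends each leaf of $\tilde\cK_q$ locally biholomorphically into a leaf of $\cK_q$. On such a leaf, $\tilde\nabla$ is by construction the pullback of the connection given by $D$. Hence one family of connections is flat if and only if the other one is.\end{proof}

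\section{An example}

Let $k=2$, and let $A_1$ act on $\cx P^1$ by $\zeta\mapsto\lambda\zeta$ with $|\lambda|=1$. Conditions (A) and (B) say that $\lambda\neq\pm1$. The nodes lie at $0$ and $\infty$, so $\tilde M$ is just the space of pairs of nearby points on a leaf of the foliation $\cK_0\cap\cK_\infty\cap TM$.

For $M=\R^3$ and $Z=\cO(2)$, these are the pairs of sections
$$s_a(\zeta)=z+2t_a\zeta-\bar z\zeta^2,\qquad a=0,1,\quad z\in\cx,\ t_a\in\R .$$
Put $w=2(t_0-\lambda t_1)/(1-\lambda^2)$. For $\zeta\neq0,\infty$, the holomorphic coordinates $s_0(\zeta)$ and $s_1(\lambda\zeta)$ can be replaced by
$$\frac{s_1(\lambda\zeta)-\lambda^2s_0(\zeta)}{1-\lambda^2}=z+\bar w\zeta,\qquad \frac{s_0(\zeta)-s_1(\lambda\zeta)}{(1-\lambda^2)\zeta}=w-\bar z\zeta .$$
These are the usual twistor coordinates on $\mathbb H$, and $p$ is a linear projection $\R^4\to\R^3$. Theorem \ref{main} thus reproduces the classical description of monopoles on $\R^3$ as translation-invariant self-dual connections.

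\end{document}
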